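\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}

\title{Packing of Rigid Bipartite Subgraphs and\\ Unique Completion of Low-Rank Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a generic matrix of rank $d$ is determined by its entries on the edges of any $2d^2$-connected bipartite graph. In particular such a graph is $(d,d)$-rigid, as conjectured by Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite{GJJV}, who obtained a bound of order $d^3$. We also show that every $2(a_1b_1+\dots+a_\ell b_\ell)$-connected bipartite graph has $\ell$ edge-disjoint spanning subgraphs, the $i$-th of which is $(a_i,b_i)$-rigid. Apart from the case of a single spanning tree, both bounds are best possible. The same argument gives the rank of every $2d^2$-connected graph in the symmetric completion matroid and in the hyperconnectivity matroid. The proof applies the counting method of Cheriyan, Durand de Gevigney and Szigeti \cite{CDS} to a transcendence degree.
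\end{abstract}

\section{Definitions}

Throughout, $G=(V,E)$ is a finite simple graph. It is {\bf $k$-connected} if it has more than $k$ vertices and no set of fewer than $k$ vertices disconnects it. For $D\subseteq E$, the number of edges of $D$ at a vertex $v$ is denoted by $d_D(v)$. We write $x^+=\max\{x,0\}$. A family of real vectors is {\bf generic} if its coordinates are algebraically independent over $\Q$.
\medskip

Let $a,b$ be positive integers and let $G$ be bipartite with sides $A$ and $B$, where $|A|\geq a$ and $|B|\geq b$. Fix generic vectors $p_u\in\R^a$ for $u\in A$ and $q_w\in\R^b$ for $w\in B$. A {\bf motion} of an edge set $F\subseteq A\times B$ consists of vectors $y_u\in\R^b$ for $u\in A$ and $y_w\in\R^a$ for $w\in B$ such that
\begin{equation}\label{motion}
p_u\cdot y_w+y_u\cdot q_w=0\qquad\text{for all } uw\in F.
\end{equation}
The rank $r_{a,b}(F)$ of this linear system is the rank function of the {\bf bipartite rigidity matroid} of Kalai, Nevo and Novik \cite{KNN}. For the complete bipartite graph we have (see \cite{KNN})
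\begin{equation}\label{full}
r_{a,b}(A\times B)=b|A|+a|B|-ab.
\end{equation}
We call $G$ {\bf $(a,b)$-rigid} if $r_{a,b}(E)=r_{a,b}(A\times B)$. The $(1,1)$-rigid graphs are the connected ones, and $(d,d)$-rigid graphs are also known as $d$-birigid.
\medskip

For $a=b=d$, the $A\times B$ matrix $M$ with entries $M_{uw}=p_u\cdot q_w$ is a {\bf generic matrix of rank $d$}. A {\bf completion} of $M$ on $G$ is a complex matrix of rank at most $d$ that agrees with $M$ on $E$. The system (\ref{motion}) is the linearization of this condition, and $M$ has finitely many completions on $G$ if and only if $G$ is $(d,d)$-rigid \cite{KTT,SC}. We call $G$ {\bf uniquely $d$-completable} if every generic matrix of rank $d$ is its own only completion on $G$.
\medskip

Now let $G$ be any graph, let $p_v\in\R^d$, $v\in V$, be generic and let $\sigma\in\{1,-1\}$. We denote by $r_d^\sigma(E)$ the rank of the system
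\begin{equation}\label{symmotion}
p_u\cdot y_v+\sigma\, y_u\cdot p_v=0\qquad\text{for all } uv\in E,
\end{equation}
whose solutions are again called motions. For $\sigma=1$ this defines the {\bf symmetric completion matroid}, which governs the completion of Gram matrices \cite{SC}. For $\sigma=-1$ it defines the {\bf hyperconnectivity matroid} of Kalai \cite{Kalai}. On bipartite graphs both rank functions coincide with $r_{d,d}$. For $Y\subseteq V$, let $E_Y$ be the set of edges having both ends or no end in $Y$, and put
\[
\rho^\sigma(Y)=\dim\operatorname{span}\{p_up_v^{\top}+\sigma\,p_vp_u^{\top} : uv\in E_Y\}.
\]

\section{Results}

For bar-and-joint frameworks, the connectivity that forces rigidity is known exactly. Lov\'asz and Yemini \cite{LY} found it in the plane and conjectured its value in higher dimensions.

\begin{theo}[Vill\'anyi \cite{Vil}]\label{th:Vil}
Every $d(d+1)$-connected graph is rigid, and even globally rigid, in $\R^d$.
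\end{theo}

Cheriyan, Durand de Gevigney and Szigeti \cite{CDS} showed that the thresholds for planar rigidity and for connectedness add up when edge-disjoint subgraphs are required: connectivity $6k+2\ell$ yields $k$ rigid spanning subgraphs together with $\ell$ spanning trees. This has recently been extended to all dimensions.

\begin{theo}[Bai, Bang-Jensen and Yan \cite{BBY}]\label{th:BBY}
Every $\sum_{i=1}^\ell d_i(d_i+1)$-connected graph has edge-disjoint spanning subgraphs $G_1,\dots,G_\ell$ such that $G_i$ is rigid in $\R^{d_i}$.
\end{theo}

Less is known for matrix completion. The bipartite rigidity matroid has been described combinatorially by Whiteley \cite{Whi} for $a=1$ and by Bernstein \cite{Ber} for $a=b=2$. Sufficient conditions for unique completability, among them conditions on the minimum degree, were given by Jackson, Jord\'an and Tanigawa \cite{JJT}. The proof of Theorem \ref{th:Vil} does not carry over, as it inserts edges between the neighbours of a vertex. In terms of connectivity, the best previous result that we know of is the following.

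\begin{theo}[Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite{GJJV}]\label{th:GJJV}
There is $k_d=O(d^3)$ such that every $k_d$-connected bipartite graph is $(d,d)$-rigid.
\end{theo}

The same authors proposed an analogue of the conjecture of Lov\'asz and Yemini.

\begin{conj}[\cite{GJJV}]\label{conj}
Every $2d^2$-connected bipartite graph is $(d,d)$-rigid.
\end{conj}

We prove two strengthenings of this conjecture. The first is the counterpart of Theorem \ref{th:Vil}: the completion is unique, and it remains so when a few entries are lost.

\begin{theo}\label{th:unique}
Let $G$ be a $k$-connected bipartite graph with $k\geq 2d^2$ and let $M$ be a generic matrix of rank $d$. Every complex matrix $M'\neq M$ of rank at most $d$ differs from $M$ on at least $k/2$ edges of $G$. In particular, $G$ is uniquely $d$-completable.
\end{theo}

The second is the counterpart of Theorem \ref{th:BBY}.

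\begin{theo}\label{th:pack}
Let $a_1,b_1,\dots,a_\ell,b_\ell$ be positive integers and let $k=2\sum_{i=1}^\ell a_ib_i$. Every $k$-connected bipartite graph has edge-disjoint spanning subgraphs $G_1,\dots,G_\ell$ such that $G_i$ is $(a_i,b_i)$-rigid.
\end{theo}

Taking all pairs but one equal to $(1,1)$ gives the next corollary. Conjecture \ref{conj} is its case $a=b=d$ with no trees.

\begin{cor}
Let $\ell\geq0$. Every $(2ab+2\ell)$-connected bipartite graph has an $(a,b)$-rigid spanning subgraph and $\ell$ spanning trees, no two of which share an edge.
\end{cor}

A bipartite version of the example of Lov\'asz and Yemini \cite{LY} shows that $k$ cannot be replaced by $k-1$ in Theorem \ref{th:pack} when $k\geq4$. Take a $(k-1)$-regular $(k-1)$-edge-connected graph on $N>k$ vertices. Replace each vertex by a copy of $K_{k-1,k-1}$, and each edge by an edge from the $A$-side of one copy to the $B$-side of the other, so that these $(k-1)N/2$ edges form a matching. Deleting at most $k-2$ vertices leaves every copy connected and destroys at most $k-2$ matching edges, so the graph is $(k-1)$-connected. By (\ref{full}), each copy has an $a_ib_i$-dimensional space of motions. An $(a_i,b_i)$-rigid spanning subgraph therefore uses at least $a_ib_i(N-1)$ matching edges, and a packing would need $k(N-1)/2>(k-1)N/2$ of them. For $k=2d^2$ and $d\geq2$ this graph is not $(d,d)$-rigid, so the bound $2d^2$ in Theorem \ref{th:unique} is also best possible.
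\medskip

We turn to graphs that need not be bipartite. No connectivity forces maximum rank in the symmetric completion matroid, nor in the hyperconnectivity matroid for $d\geq2$, because large complete bipartite graphs have rank only $d|V|-d^2$. By Theorem \ref{th:GJJV}, this much rank would be guaranteed if highly connected graphs had highly connected spanning bipartite subgraphs. That is a conjecture of Thomassen \cite{Tho}, for which the known bounds grow with $|V|$, see \cite{CHS,GHZ}. We do not need the conjecture, and we obtain the exact rank.

\begin{theo}\label{th:sym}
If $G$ is $2d^2$-connected and $\sigma\in\{1,-1\}$, then
\[
r_d^\sigma(E)=d|V|-d^2+\min_{Y\subseteq V}\rho^\sigma(Y).
\]
\end{theo}

The above example shows that $2d^2$ is again best possible for $d\geq2$. According to the formula, a loss of rank can occur only in graphs that are close to bipartite.

\begin{cor}
Let $G$ be a $2d^2$-connected graph that cannot be made bipartite by deleting fewer than $d(d+1)$ vertices. Then $r_d^\sigma(E)=d|V|-d(d-\sigma)/2$, which is the rank of the complete graph on $V$.
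\end{cor}

\begin{proof}
Let $Y\subseteq V$. Deleting the vertices of a maximal matching of $E_Y$ makes $G$ bipartite, so this matching has at least $d(d+1)/2$ edges. The matrices $xy^\top+\sigma yx^\top$ with $x,y\in\R^d$ span a space of dimension $d(d+\sigma)/2$. By genericity, each edge of the matching enlarges the span of the previous ones until this space is reached. Hence $\rho^\sigma(Y)=d(d+\sigma)/2$.
\end{proof}

\section{Proofs}

The method of \cite{CDS} starts from the formula of Edmonds \cite{Edm}: the union of matroids on $E$ with rank functions $r_1,\dots,r_\ell$ has rank
\begin{equation}\label{edmonds}
\min_{D\subseteq E}\Big(|D|+\sum_{i=1}^\ell r_i(E\setminus D)\Big).
\end{equation}
There, $E\setminus D$ is covered by rigid pieces and each piece is split into a proper part and a border. Connectivity then shows that the shared vertices and the outgoing edges of a piece pay for its degrees of freedom. That argument rests on the cover formula of \cite{LY} for the rank, and no such formula is known for $r_{a,b}$ in general.

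We make the same count for a transcendence degree, which can be estimated one vertex at a time. The idea of taking the vertices in a random order is due to Vill\'anyi \cite{Vil}, see also \cite{JJV}. Building orthogonal representations vertex by vertex goes back to Lov\'asz, Saks and Schrijver \cite{LSS}.
\medskip

Let $K$ be a field containing $\Q$. Equip $K^{a+b}$ with a non-degenerate symmetric or skew-symmetric bilinear form with rational coefficients. A {\bf representation} of $G$ assigns a vector $z_v\in K^{a+b}$ to each vertex $v$, in one of the following two settings.
\begin{itemize}
\item[(B)] $G$ is bipartite with sides $A$ and $B$. Any $a$ vertices of $A$ have linearly independent vectors, and so do any $b$ vertices of $B$. We put $s(v)=a$ for $v\in A$ and $s(v)=b$ for $v\in B$.
\item[(S)] $G$ is arbitrary and $a=b$. Any $a$ vertices have linearly independent vectors. We put $s(v)=a$ for all $v$.
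\end{itemize}
Let $t(v)=a+b-s(v)$. For $S\subseteq V$, let $\rk S$ be the dimension of the span of $\{z_v:v\in S\}$. We denote by $\td(z)$ the transcendence degree over $\Q$ of the field generated by all coordinates of $z$.

A set $X\subseteq V$ is {\bf flat} if there are a subspace $L$ of dimension $a$ and a partition of $X$ into two possibly empty {\bf parts} $X',X''$ such that $z_v\in L$ for $v\in X'$ and $z_v\in L^\perp$ for $v\in X''$. In setting (B) we require $X'=X\cap A$. For every maximal flat set $X$ we fix such a subspace and such a partition. We write $L(X,v)=L$ for $v\in X'$ and $L(X,v)=L^\perp$ for $v\in X''$. This space contains $z_v$ and has dimension $s(v)$.

\begin{rem}\label{rem}
Let $v\in V$.
\begin{itemize}
\item[(i)] If $N$ is a set of neighbours of $v$ whose vectors are orthogonal to $z_v$, and $\rk N\leq t(v)$, then $N\cup\{v\}$ is flat.
\item[(ii)] If a maximal flat set $X$ contains $v$ but not its neighbour $w$, then $z_w\notin L(X,v)^\perp$.
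\item[(iii)] If $X$ and $Y$ are distinct maximal flat sets containing $v$, then $L(X,v)\neq L(Y,v)$.
\end{itemize}
\end{rem}

For (i), extend the span of the vectors of $N$ to a $t(v)$-dimensional subspace of $z_v^\perp$. If (ii) or (iii) failed, then $X\cup\{w\}$ or $X\cup Y$ would be flat.

All our results follow from one inequality.

\begin{theo}\label{th:key}
Let $z$ be a representation of a $k$-connected graph $G$, where $k\geq2ab$. Let $D\subseteq E$ be such that $z_u$ and $z_v$ are orthogonal for all $uv\in E\setminus D$. If $V$ is not flat, then
\[
\td(z)\leq\sum_{v\in V}s(v)+\frac{2ab}{k}\,|D|.
\]
\end{theo}

We first show how the inequality is used, beginning with its most direct application.

\begin{proof}[Proof of Theorem \ref{th:unique}]
Write $M'_{uw}=p'_u\cdot q'_w$, where the vectors $p'_u$, $u\in A$, span $\mathbb{C}^d$. This is possible because the column space of $M'$ lies in a $d$-dimensional subspace of $\mathbb{C}^A$. Let $T$ be a $d\times d$ matrix of indeterminates over $\mathbb{C}$, and put
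\[
z_u=(p_u,\,T^\top p'_u)\quad(u\in A),\qquad z_w=(q_w,\,-T^{-1}q'_w)\quad(w\in B).
\]
With the standard scalar product, this is a representation in setting (B) with $a=b=d$, and $z_u\cdot z_w=M_{uw}-M'_{uw}$. Since $M\neq M'$, the set $V$ is not flat.

If $u$ runs over $d$ vertices whose vectors $p'_u$ form a basis, then the $d^2$ coordinates of the vectors $T^\top p'_u$ are algebraically independent over $\mathbb{C}$. Hence $\td(z)\geq d|V|+d^2$. Let $D$ be the set of edges on which $M$ and $M'$ differ. Theorem \ref{th:key} gives $d^2\leq 2d^2|D|/k$, as required.
\end{proof}

For the next two proofs, suppose that the solution space of (\ref{motion}) or (\ref{symmotion}) has dimension $m$. Let $K_0$ be the field generated by the coordinates of the given generic vectors. Take a basis $y^1,\dots,y^m$ of the solution space over $K_0$ and indeterminates $\xi_1,\dots,\xi_m$. We call $y=\sum_i\xi_iy^i$ the {\bf general motion}. Its coordinates generate $K=K_0(\xi_1,\dots,\xi_m)$ over $K_0$. A linear equation over $K_0$ that holds for $y$ holds for every motion.

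\begin{proof}[Proof of Theorem \ref{th:pack}]
Let $D\subseteq E$ and let $(a,b)$ be one of the pairs $(a_i,b_i)$. We claim that
\begin{equation}\label{loss}
r_{a,b}(A\times B)-r_{a,b}(E\setminus D)\leq\frac{2ab}{k}\Big(|D|-\frac k2\Big)^+.
\end{equation}
Let $y$ be the general motion of $E\setminus D$ and let $m$ be the dimension of the space of motions. By (\ref{full}), the left hand side of (\ref{loss}) equals $m-ab$. Put $z_u=(p_u,y_u)$ for $u\in A$ and $z_w=(y_w,q_w)$ for $w\in B$. With the standard scalar product, this is a representation in setting (B) with $\td(z)=a|A|+b|B|+m$, and (\ref{motion}) reads $z_u\cdot z_w=0$.

If $V$ is flat, then every motion of $E\setminus D$ is a motion of $A\times B$, so the left hand side of (\ref{loss}) is zero. Otherwise Theorem \ref{th:key} gives $m\leq2ab|D|/k$. This proves (\ref{loss}).

Summing (\ref{loss}) over the $\ell$ pairs, we get
\begin{equation}\label{sum}
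|D|+\sum_{i=1}^\ell r_{a_i,b_i}(E\setminus D)\geq\sum_{i=1}^\ell r_{a_i,b_i}(A\times B)+\min\Big\{|D|,\frac k2\Big\}.
\end{equation}
By (\ref{edmonds}), $E$ contains disjoint sets $E_1,\dots,E_\ell$ with $r_{a_i,b_i}(E_i)=r_{a_i,b_i}(A\times B)$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sym}]
Let $m=d|V|-r_d^\sigma(E)$. For $Y\subseteq V$ and a $d\times d$ matrix $T$, consider the vectors
\begin{equation}\label{twosided}
y_v=Tp_v\quad(v\in Y),\qquad y_v=-\sigma T^\top p_v\quad(v\notin Y).
\end{equation}
They determine $T$, since $Y$ or $V\setminus Y$ has at least $d$ elements. They satisfy (\ref{symmotion}) on every edge outside $E_Y$. On an edge $uv\in E_Y$ they satisfy it if and only if $p_u^\top Tp_v+\sigma p_v^\top Tp_u=0$. So for fixed $Y$ the motions of the form (\ref{twosided}) make up a space of dimension $d^2-\rho^\sigma(Y)$.It remains to find a set $Y$ for which all motions have this form, and we may assume that $m>0$. Let $y$ be the general motion and put $z_v=(p_v,y_v)$. For the bilinear form on the left of (\ref{symmotion}), this is a representation in setting (S) with $\td(z)=d|V|+m$. Theorem \ref{th:key} with $D=\emptyset$ shows that $V$ is flat.

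Let $Y$ be the larger part of $V$, and let $L$ be the $d$-dimensional subspace that belongs to it. The vectors $p_v$, $v\in Y$, span $K^d$, so $L=\{(x,Tx):x\in K^d\}$ for some matrix $T$. Then $L^\perp=\{(x,-\sigma T^\top x):x\in K^d\}$, and $y$ has the form (\ref{twosided}). This is a linear condition over $K_0$, so every motion satisfies it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:key}]
By symmetry we may assume that $a\leq b$. Put $c=ab/k$, so that $c\leq1/2$.

Let $\cH$ consist of the maximal flat sets $X$ such that either $|X|>k$ or some vertex of $X$ lies in no other maximal flat set. Note that $V\notin\cH$. Let $n(v)$ be the number of members of $\cH$ containing $v$. We call $v$ {\bf loose}, {\bf single} or {\bf shared} according as $n(v)=0$, $n(v)=1$ or $n(v)\geq2$.

For $X\in\cH$, let $X_1$ be the set of its single vertices and $h(X)$ the number of its shared vertices. For $v\in X_1$, put $e(v)=1$ if some edge of $E\setminus D$ joins $v$ to a vertex outside $X$, and fix such a vertex $w(v)$. Otherwise put $e(v)=0$.

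\begin{claim}\label{cl:border}
Every $X\in\cH$ satisfies $h(X)+\sum_{v\in X_1}(d_D(v)+e(v))\geq k$.
\end{claim}

\begin{proof}
In analogy with \cite{CDS}, let the proper part $X_I$ consist of the single vertices of $X$ with no neighbour outside $X$, and let the border be $X_B=X\setminus X_I$. Each vertex of $X_B$ adds at least $1$ to the left hand side.

If $X_I\neq\emptyset$, then $X_B$ separates $X_I$ from $V\setminus X$, so $|X_B|\geq k$. We may therefore assume that $X_B=X$ and $|X|\leq k$. Then some $v\in X$ lies in no other maximal flat set. This vertex is single, and by Remark \ref{rem}(i) all edges from $v$ to $V\setminus X$ belong to $D$. Hence $d_D(v)\geq k-(|X|-1)$, and the other vertices of $X$ add at least $|X|-1$.
\end{proof}

We now order $V$ at random. The shared vertices come first, in non-increasing order of $n(v)$. The other vertices follow in increasing order of independent random times $\tau_v$, ties being broken by a fixed rule. These times are uniform on $[0,1]$, with one exception: if $a<b$ and $v\in A$ is loose, then $\tau_v$ is uniform with probability $a/b$ and equals $1/2$ otherwise.

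The exception can occur only if $a\geq2$. Indeed, if $a=1$ and $v\in A$, then $L(X,v)=Kz_v$ for every maximal flat set $X$ containing $v$. By Remark \ref{rem}(iii) there is exactly one such set, so $v$ is single.

Let $K_v$ be the field generated by the coordinates of the vectors of the vertices preceding $v$. Define $\delta(v)$ as the transcendence degree of $K_v(z_v)$ over $K_v$, minus $s(v)$. For every order,
\begin{equation}\label{telescope}
\sum_{v\in V}\delta(v)=\td(z)-\sum_{v\in V}s(v).
\end{equation}
Let $R_v\subseteq K^{a+b}$ be the span of the vectors that have coordinates in $K_v$ and are orthogonal to $z_v$. Then $z_v$ satisfies $\dim R_v$ independent linear equations over $K_v$, and therefore
\begin{equation}\label{step}
\delta(v)\leq t(v)-\dim R_v.
\end{equation}

Let $X\in\cH$ and $v\in X$. Suppose that $v$ is preceded by $i$ vertices of its own part of $X$ and by $j$ vertices of the other part. Put
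\[
\varphi(X,v)=\begin{cases}t(v)-j&\text{if } i<s(v)\text{ and } j<t(v),\\ 0&\text{otherwise.}\end{cases}
\]
This is the amount by which $(a-|X'\cap U|)^+(b-|X''\cap U|)^+$ drops when $v$ is added to the set $U$ of its predecessors. Hence
\begin{equation}\label{ab}
\sum_{v\in X}\varphi(X,v)\leq ab,
\end{equation}
and the vertices of $X$ with $\varphi(X,v)>0$ precede those with $\varphi(X,v)=0$. We let $\varphi^*(X,v)=\varphi(X,v)$ for the former and $\varphi^*(X,v)=-1$ for the latter.

\begin{claim}\label{cl:local}
If $X\in\cH$ and $v\in X_1$, then $\Ex\,\delta(v)\leq\Ex\,\varphi(X,v)-e(v)/2$. If $v$ is shared, then
\[
\delta(v)\leq\frac1{n(v)}\sum_{X\in\cH:\,v\in X}\varphi^*(X,v).
\]
\end{claim}

\begin{proof}
Let $v\in X\in\cH$. If $\varphi(X,v)>0$, then $R_v$ contains the $j$ independent vectors of the predecessors of $v$ in the other part of $X$. If $\varphi(X,v)=0$, then $L(X,v)$ or $L(X,v)^\perp$ is spanned by vectors of predecessors of $v$. In this case $L(X,v)^\perp$ has a basis over $K_v$, so it is contained in $R_v$. Either way, (\ref{step}) gives $\delta(v)\leq\varphi(X,v)$.

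Suppose that $v$ is single, that $e(v)=1$ and that $w(v)$ precedes $v$. Then $R_v$ also contains $z_{w(v)}$. This vector is outside the subspace just found, because $j+1\leq t(v)$ in the first case and by Remark \ref{rem}(ii) in the second. So $\delta(v)\leq\varphi(X,v)-1$. The time $\tau_v$ is uniform, and $w(v)$ either is shared or has a time of mean $1/2$. Thus $w(v)$ precedes $v$ with probability at least $1/2$, which proves the first assertion.

Now let $v$ be shared, and consider the $n(v)$ numbers $\varphi(X,v)$. If none is zero, then $\delta(v)$ is at most their minimum and hence at most their average. If exactly one is zero, then $\delta(v)\leq0$, while the sum in the claim is at least $n(v)-2\geq0$. If at least two are zero, then by Remark \ref{rem}(iii) the space $R_v$ contains two distinct subspaces of dimension $t(v)$, so $\delta(v)\leq-1$. The second assertion holds in each case.
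\end{proof}

The next claim bounds the total amount charged to one member of $\cH$. This is where the order of the shared vertices is needed.

\begin{claim}\label{cl:piece}
For every $X\in\cH$ and every outcome of the random order,
\[
\sum_{v\in X\setminus X_1}\frac{\varphi^*(X,v)}{n(v)}+\sum_{v\in X_1}\varphi(X,v)\leq c\sum_{v\in X_1}\big(d_D(v)+e(v)\big).
\]
\end{claim}

\begin{proof}
Write $h=h(X)$. As $(ab-h/2)^+\leq c(k-h)^+$, by Claim \ref{cl:border} it is enough to bound the left hand side by $(ab-h/2)^+$.

Suppose first that $\varphi(X,v)>0$ for all shared $v\in X$, and let $P\geq h$ be the sum of these values. By (\ref{ab}), the left hand side is at most $P/2+(ab-P)\leq ab-h/2$.

Otherwise let $v_0$ be the first shared vertex of $X$ with $\varphi(X,v_0)=0$. Then $\varphi(X,v)=0$ for all $v\in X_1$. By (\ref{ab}), at most $ab$ vertices of $X$ precede $v_0$. They have $n(v)\geq n(v_0)$, so together they add at most $ab/n(v_0)$. The other shared vertices of $X$ number at least $h-ab$. They have $n(v)\leq n(v_0)$, so each adds at most $-1/n(v_0)$. The total is at most $(2ab-h)/n(v_0)\leq(ab-h/2)^+$.
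\end{proof}

It remains to treat the vertices that $\cH$ does not cover.

\begin{claim}\label{cl:loose}
If $v$ is loose, then $\Ex\,\delta(v)\leq c\,d_D(v)$.
\end{claim}

\begin{proof}
Write $t=t(v)$. Put $\pi=(a/b)\tau_v$ if $2\leq a<b$, $v\in B$ and $\tau_v\leq1/2$, and put $\pi=\tau_v$ otherwise. Given $\tau_v$, the neighbours of $v$ precede $v$ independently, each with probability at least $\pi$. Let $Z_m$ be a random variable that, given $\tau_v$, is binomial with parameters $m$ and $\pi$, and let $f(m)=\Ex(t-Z_m)^+$. We first check that
\begin{equation}\label{early}
f(k-1)\leq\min\{c,\Ex\,\pi\}.
\end{equation}
Let $g(x)=\Ex(t-\mathrm{Bin}(k-1,x))^+$. This function is non-increasing, and $f(k-1)=\Ex\,g(\pi)$. For uniform $x$ the variable $\mathrm{Bin}(k-1,x)$ is uniform on $\{0,\dots,k-1\}$, so $\int_0^1g=t(t+1)/(2k)$.
\begin{itemize}
\item Let $a=b$ or $a=1$. Then $t=a$, since $v$ is loose, and $\pi$ is uniform. So $f(k-1)=a(a+1)/(2k)\leq c\leq1/2=\Ex\,\pi$.
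\item Let $2\leq a<b$ and $v\in B$. Then $t=a$, $\pi\geq(a/b)\tau_v$ and $\Ex\,\pi\geq3/8$. So
\[
f(k-1)\leq\frac ba\int_0^1g=\frac{(a+1)b}{2k}\leq\frac34c\leq\frac38.
\]
\item Let $2\leq a<b$ and $v\in A$. Then $t=b$ and $\Ex\,\pi=1/2\geq c$. Every integer $i$ satisfies $i^+\leq3^{i-1}$, which gives $g(1/2)\leq3^{b-1}(2/3)^{k-1}$. The function $k(2/3)^k$ decreases for $k\geq3$, and we have $k\geq4b$ and $b\geq3$. Hence $k\,g(1/2)\leq2b(16/27)^b\leq b/2\leq a(b-1)/2$, and
\[
f(k-1)\leq\frac ab\int_0^1g+g(1/2)\leq\frac{a(b+1)}{2k}+\frac{a(b-1)}{2k}=c.
\]
\end{itemize}
This proves (\ref{early}).

Choose $k$ edges at $v$. Let $j$ of them belong to $D$, and let $N$ be the set of other ends of the remaining $k-j$ edges. By discarding some predecessors of $v$ at random, we obtain a set $S\subseteq N$ of predecessors that, given $\tau_v$, contains each element of $N$ independently with probability exactly $\pi$. By (\ref{step}) we have $\delta(v)\leq t-\rk S$. Recall also that $\rk S\geq\min\{t,|S|\}$.

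Suppose that $j\geq1$. The difference $f(m)-f(m+1)=\Ex(\pi\mathbf{1}_{Z_m<t})$ is non-increasing in $m$, so $f$ is convex. Since $f(k-1)\leq c$ and $f(0)=t\leq ck$, we get
\[
\Ex\,\delta(v)\leq f(k-j)\leq cj\leq c\,d_D(v).
\]

Suppose that $j=0$. The set $N\cup\{v\}$ has $k+1$ elements and $v$ is loose, so this set is not flat. By Remark \ref{rem}(i), $\rk N>t$. The comparison that follows is a variant of \cite[Lemma 2.5]{Vil}. Fix $w\in N$. Call $S\subseteq N$ \emph{poor} if $w\in S$, $|S|>t$ and $\rk S=t$. Call it \emph{rich} if $w\notin S$ and $\rk S>t$. Then
\begin{equation}\label{poorrich}
\rk S\geq\min\{t,|S\setminus\{w\}|\}+\mathbf{1}_{w\in S}-\mathbf{1}_{S\text{ poor}}+\mathbf{1}_{S\text{ rich}}.
\end{equation}

For each $t$-dimensional subspace $L$ spanned by vectors of $N$, choose $u(L)\in N$ with $z_{u(L)}\notin L$. If $S$ is poor and its vectors span $L$, then replacing $w$ by $u(L)$ turns $S$ into a rich set of the same size. Two poor sets with the same image have at least $t$ elements in common, $w$ included. They therefore span the same subspace, and so they are equal.

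Sets of equal size are equally likely, so $S$ is at least as likely to be rich as to be poor. Taking expectations in (\ref{poorrich}) and using (\ref{early}), we find $\Ex\,\delta(v)\leq f(k-1)-\Ex\,\pi\leq0$.
\end{proof}

Adding up Claims \ref{cl:local}, \ref{cl:piece} and \ref{cl:loose} and using $c\leq1/2$, we obtain
\begin{align*}
\Ex\sum_{v\in V}\delta(v)
&\leq\sum_{X\in\cH}\sum_{v\in X_1}\Big(c\,d_D(v)+c\,e(v)-\frac{e(v)}2\Big)+\sum_{v\text{ loose}}c\,d_D(v)\\
&\leq c\sum_{v\in V}d_D(v)=\frac{2ab}{k}\,|D|.
\end{align*}
Together with (\ref{telescope}), this proves the theorem.
\end{proof}

The last term of (\ref{sum}) was not needed above. By (\ref{edmonds}), it implies that the packing in Theorem \ref{th:pack} can be chosen to avoid any prescribed set of at most $\sum_{i=1}^\ell a_ib_i$ edges.

\end{document}
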